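\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MMM}{\mathcal{M}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\TTT}{\mathcal{T}}
\newcommand{\HHH}{\mathcal{H}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\RRR}{\mathcal{R}}
\newcommand{\WWW}{\mathcal{W}}
\newcommand{\ZZZ}{\mathcal{Z}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\Diff}{\mathrm{Diff}^1_{\mathrm{vol}}(M)}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\theoremstyle{remark}
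\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Level sets of generic conservative diffeomorphisms]{Topological pressure of level sets for generic volume-preserving diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We carry out the multifractal analysis of Birkhoff averages for a $C^1$ generic volume-preserving diffeomorphism in any dimension $d\geq3$, with no assumption of hyperbolicity or domination. For every continuous observable and all but at most $2(d-1)$ values of the average, the topological pressure of the level set satisfies a conditional variational principle over ergodic measures on horseshoes. It is the maximum of $d-1$ Legendre transforms, one for each unstable dimension. The classical formula with a single transform can fail. We also treat simultaneous level sets and ergodic ratios.

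The main tool is a closing lemma that keeps a prescribed orbit segment of length $n$ and closes it in at most $n^{2/3}$ further steps. Its proof uses the isoperimetric inequality.
\end{abstract}

\maketitle

\section{Introduction}

Given a continuous map $f\colon X\to X$ of a compact metric space and $\Phi\in C(X)^r$, multifractal analysis asks for the size of the level sets
\[
K(\alpha)=\Big\{x\in X \;\Big|\; \frac1n\sum_{t=0}^{n-1}\Phi(f^tx)\to\alpha\Big\}.
\]
One hopes for two descriptions of this size: a \emph{conditional variational principle}, in terms of the invariant measures that live on $K(\alpha)$, and a \emph{Legendre transform} of a pressure function. There are two established methods. One glues orbits using specification~\cite{TV03}, and the other uses uniqueness of equilibrium states~\cite{BSS02}. The second method was taken to all continuous observables by Climenhaga, whose main theorem contains the following statement.

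\begin{theorem}[\cite{Cl13}]\label{thm:Cl}
Suppose that $f$ has finite topological entropy and upper semi-continuous metric entropy, and that the potentials in some dense subspace of $C(X)$ have unique equilibrium states. Let $\xi\in C(X)$, and let $\alpha$ be an interior point of $\{\int\Phi\,d\mu\mid\mu\text{ invariant}\}$. Then
\begin{equation}\label{eqn:Cl}
\begin{aligned}
P_{K(\alpha)}(\xi)&=\inf_{q\in\RR^r}P(\langle q,\Phi-\alpha\rangle+\xi)\\
&=\sup\Big\{h_\mu(f)+\int\xi\,d\mu\;\Big|\;\mu\text{ invariant},\ \int\Phi\,d\mu=\alpha\Big\}\\
&=\sup\Big\{h_\mu(f)+\int\xi\,d\mu\;\Big|\;\mu\text{ ergodic},\ \mu(K(\alpha))=1\Big\}.
\end{aligned}
\end{equation}
\end{theorem}

Neither method applies to a typical smooth system. Measures with zero exponents coexist with saddles of different unstable dimensions, and a $C^1$ generic conservative diffeomorphism without a dominated splitting does not even have a measure of maximal entropy~\cite{BCF18}. The closest results that we know concern the centre Lyapunov exponent when the centre is one-dimensional. D\'iaz, Gelfert and Rams~\cite{DGR19} treat skew products with circle fibres. D\'iaz, Gelfert and Zhang~\cite{DGZ24} treat partially hyperbolic diffeomorphisms with blenders and minimal strong foliations. In both cases the spectrum has two concave branches, one for each unstable dimension.

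We show that for generic volume-preserving diffeomorphisms this picture holds in every dimension $d\geq3$, for every observable, and with no structural hypothesis. Throughout, $M$ is a closed connected manifold of dimension $d\geq3$ with a smooth probability volume, and $\Diff$ is the space of volume-preserving $C^1$ diffeomorphisms. Write $P_k$ for the supremum of the pressures on horseshoes of unstable dimension $k$.

\begin{thma}\label{thm:A}
There is a residual set $\RRR\subset\Diff$ such that for every $f\in\RRR$, every $\ph\in C(M)$, and all but at most $2(d-1)$ values of $\alpha\in\RR$,
\begin{align*}
\htop K(\alpha)&=\max_{1\leq k\leq d-1}\ \inf_{q\in\RR}\big(P_k(q\ph)-q\alpha\big)\\
&=\sup\{h_\mu(f)\mid\mu\text{ ergodic and supported on a horseshoe},\ \mu(K(\alpha))=1\}.
\end{align*}
\end{thma}

Theorem~\ref{thm:A} differs from Theorem~\ref{thm:Cl} in two respects.
\begin{enumerate}
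\item Nothing is assumed about equilibrium states, semi-continuity of entropy, Lyapunov exponents or invariant splittings.
\item The answer has a different form. In \S\ref{sec:example} we show that the first two lines of~\eqref{eqn:Cl} fail on a locally generic set, so the maximum over $k$ is needed.
\end{enumerate}
It follows from our main result, Theorem~\ref{thm:B}, which covers pressure, simultaneous level sets and ratios of Birkhoff sums.

The difficulty lies in the upper bound. Katok's horseshoe theorem~\cite{Ka80} and Ma\~n\'e's ergodic closing lemma~\cite{Ma82} apply to points that are typical for an ergodic measure. A point of $K(\alpha)$ may instead alternate between several ergodic measures, none of which has average close to $\alpha$. The usual closing lemma selects a piece of such an orbit whose length cannot be controlled, and the average is lost. In Theorem~\ref{thm:C} we close a \emph{prescribed} segment. We steer its end back to its beginning through the gaps between its points. Since volume is preserved, the isoperimetric inequality shows that the set of places we can reach grows quickly.

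Several ingredients come from earlier work. We turn a pseudo-orbit into an orbit by the method of Pugh, Hayashi, and Bonatti and Crovisier~\cite{PR83,Ha97,BC04}, in a quantitative version of the presentation in~\cite{AC12}. Isoperimetric growth of reachable sets is familiar from control problems in incompressible flows~\cite{BIN18}. We also use Kaimanovich's geometric description of Lyapunov regularity~\cite{Kai89} and the coding idea of Ziv and Lempel~\cite{ZL77}. Restricting the pressure to one unstable dimension follows~\cite{DGR19}.

The results are formulated in Section~\ref{sec:defs}, illustrated in Section~\ref{sec:app}, and proved in Section~\ref{sec:pfs}.

\section{Definitions and results}\label{sec:defs}

\subsection{Topological pressure}
Write $S_n\xi=\sum_{t<n}\xi\circ f^t$ and $d_n(x,y)=\max_{0\leq t<n}d(f^tx,f^ty)$. For $Z\subset M$, $\xi\in C(M)$ and $\delta>0$, let $P_Z(\xi,\delta)$ be the infimum of the numbers $s$ with the following property: $Z$ has countable covers by $d_{n_i}$-balls of radius $\delta$, centred at points $x_i$, with $\min_i n_i$ arbitrarily large and $\sum_ie^{-sn_i+S_{n_i}\xi(x_i)}$ arbitrarily small. The \emph{topological pressure} on $Z$ is $P_Z(\xi)=\lim_{\delta\to0}P_Z(\xi,\delta)$, and $\htop Z=P_Z(0)$. We write $P=P_M$, and both $P_\emptyset$ and $\sup\emptyset$ are $-\infty$.

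We use three standard facts~\cite{Pe97}. The quantity $P_Z(\xi,\delta)$ is countably stable in $Z$. It is $1$-Lipschitz in $\xi$. Finally, $P_Z(\xi)\geq h_\mu(f)+\int\xi\,d\mu$ whenever $\mu$ is ergodic and $\mu(Z)=1$.

\subsection{Multifractal decompositions}
Let $\Phi=(\ph_i)$ and $\Psi=(\psi_i)$ belong to $C(M)^r$. As in~\cite{Cl13}, we assume:
\begin{description}
\item[(Q)] for each invariant $\mu$ and each $i$ we have $\int\psi_i\,d\mu\geq0$, and $\int\ph_i\,d\mu$ and $\int\psi_i\,d\mu$ do not both vanish.
\end{description}
For $\alpha\in\RR^r$ put $\Xi_\alpha=(\ph_i-\alpha_i\psi_i)_{i}$ and
\[
K(\alpha)=\{x\in M\mid S_n\ph_i(x)/S_n\psi_i(x)\to\alpha_i\text{ for each }i\}.
\]
The sets of the introduction correspond to $\psi_i\equiv1$. Under \textbf{(Q)},
\begin{equation}\label{eqn:K}
K(\alpha)=\{x\in M\mid \tfrac1nS_n\Xi_\alpha(x)\to0\}.
\end{equation}
The inclusion $\subset$ is clear. Conversely, if $\frac1nS_n\Xi_\alpha(x)\to0$, then \textbf{(Q)} gives $\int\psi_i\,d\mu>0$ for each limit $\mu$ of the empirical measures of $x$. Hence $\liminf\frac1nS_n\psi_i(x)>0$, and the ratios converge.

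\subsection{Conditional variational principles and predicted spectra}
A \emph{horseshoe} is a hyperbolic set on which $f$ is conjugate to an irreducible subshift of finite type. A hyperbolic periodic orbit counts as a horseshoe. The \emph{index} of a horseshoe is its unstable dimension, which lies between $1$ and $d-1$. Let $\MMM_k$ be the set of invariant probability measures supported on some horseshoe of index $k$, and define
\begin{align*}
P_k(\xi)&=\sup\Big\{h_\mu(f)+\int\xi\,d\mu\;\Big|\;\mu\in\MMM_k\Big\},\\
\SSS_k(\alpha,\xi)&=\inf_{q\in\RR^r}P_k(\langle q,\Xi_\alpha\rangle+\xi),\\
\TTT(\alpha,\xi)&=\sup\Big\{h_\mu(f)+\int\xi\,d\mu\;\Big|\;\mu\in\bigcup_k\MMM_k\text{ ergodic},\ \mu(K(\alpha))=1\Big\}.
\end{align*}
Let $J_k(\alpha)$ be the closure of $\{\int\Xi_\alpha\,d\mu\mid\mu\in\MMM_k\}$. For generic $f$ this set is convex, by Lemma~\ref{lem:generic}. We call $\alpha$ \emph{exceptional} if, for some $k$, the origin lies in $J_k(\alpha)$ but not in its relative interior.

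\subsection{Results}

\begin{thma}\label{thm:B}
There is a residual set $\RRR\subset\Diff$ such that the following hold for every $f\in\RRR$, all $\Phi,\Psi\in C(M)^r$ satisfying \textbf{\upshape(Q)}, and every $\xi\in C(M)$.
\begin{enumerate}
\item For every $\alpha\in\RR^r$ we have $P_{K(\alpha)}(\xi)\leq\max_k\SSS_k(\alpha,\xi)$.
\item If $\alpha$ is not exceptional, then
\[
P_{K(\alpha)}(\xi)=\TTT(\alpha,\xi)=\max_{1\leq k\leq d-1}\SSS_k(\alpha,\xi).
\]
\item The exceptional values form a set of zero Lebesgue measure. If $r=1$, there are at most $2(d-1)$ of them.
\end{enumerate}
\end{thma}

Theorem~\ref{thm:A} is the case $r=1$, $\Psi\equiv1$, $\xi=0$. The main step of the proof is a bound in terms of
\[
\HHH_f(\Xi,\xi,\beta)=\sup\Big\{h_\mu(f)+\int\xi\,d\mu\;\Big|\;\mu\in\bigcup_k\MMM_k,\ \Big|\int\Xi\,d\mu\Big|<\beta\Big\}.
\]

\begin{proposition}\label{prop:upper}
Let $f\in\RRR$, $\Xi\in C(M)^r$, $\xi\in C(M)$ and $\beta>0$. Then the pressure of $\xi$ on $\{x\mid\frac1nS_n\Xi(x)\to0\}$ is at most $\HHH_f(\Xi,\xi,\beta)$.
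\end{proposition}

We now state the closing lemma. Let $\DDD$ be the set of $C^\infty$ elements of $\Diff$ all of whose periodic orbits are hyperbolic. This set is dense, by Avila's regularisation theorem~\cite{Av10} and the conservative Kupka--Smale theorem~\cite{Ro70}. When a map $g$ is given we write $x_t=g^t(x)$, and $d_n$, $S_n$ refer to $g$.

\begin{thma}\label{thm:C}
Given $g\in\DDD$ and $\eps>0$, there are $N\geq1$ and a compact set $D\subset M$ with the following properties.
\begin{enumerate}
\item For every $\delta>0$ there is $C_\delta$ such that, for every $n$, the set $\{x\mid x_0,\dots,x_{n-1}\notin D\}$ is covered by $C_\delta$ sets of $d_n$-diameter at most $\delta$.
\item For every $a\geq1$ there is $b$ such that the following holds for large $n$. Let $1\leq\ell\leq n$, and suppose that the segment $x_0,\dots,x_\ell$ is \emph{closable}, meaning that $x_0$ and $x_\ell$ lie in $D$ and at distance at least $n^{-a}$ from $\{x_1,\dots,x_{\ell-1}\}$. Then $\ell>N$, and there are an integer $1\leq m\leq n^{2/3}$, a union $S$ of at most $m$ closed balls, and a smooth volume-preserving diffeomorphism $h$ supported in $S$ such that:
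\begin{enumerate}[\upshape(a)]
\item $d_{C^1}(h,\mathrm{id})\leq\eps$ and $\|h\|_{C^2}\leq n^b$;
\item $x_\ell\in S$ and $\dist(S,\{x_N,\dots,x_{\ell-1}\})\geq n^{-b}$;
\item the points $z_j=(g\circ h)^j(x_\ell)$ satisfy $z_m=x_N$, and $d(z_j,z_0)\geq n^{-b}$ for $0<j<m$.
\end{enumerate}
\end{enumerate}
\end{thma}

Thus $g\circ h$ has a periodic orbit that consists of the unchanged segment $x_N,\dots,x_{\ell-1}$ and at most $n^{2/3}$ other points.

\begin{remark}
At exceptional values we prove only the upper bound. Preservation of volume and the condition $d\geq3$ are both essential to Lemma~\ref{lem:chain}, and we make no claim about surfaces or dissipative diffeomorphisms.
\end{remark}

\section{Examples and applications}\label{sec:app}

\subsection{Generic points}
For an invariant measure $\mu$, let $G_\mu$ be the set of points whose empirical measures converge to $\mu$. We obtain a version of Katok's theorem that requires neither ergodicity nor hyperbolicity.

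\begin{corollary}
Let $f\in\RRR$ and suppose that $G_\mu\neq\emptyset$. Then there are measures $\mu_j\to\mu$, supported on horseshoes, with $\liminf h_{\mu_j}(f)\geq\htop G_\mu$.
\end{corollary}
\begin{proof}
Let $(\ph_i)$ be dense in $C(M)$. Apply Proposition~\ref{prop:upper} with $\Xi=(\ph_i-\int\ph_i\,d\mu)_{i\leq j}$, $\xi=0$ and $\beta=1/j$.
\end{proof}

Similarly, taking $\Phi=0$ and $\Psi\equiv1$ in Theorem~\ref{thm:B} gives $P=\max_kP_k$. In particular $\htop(f)$ is the supremum of the entropies of horseshoes. This was proved in~\cite{BCF18} in the absence of a dominated splitting, and asked there in general.

\subsection{Centre Lyapunov exponents}
Let $f\in\RRR$ be partially hyperbolic with one-dimensional centre, let $u=\dim E^{uu}$, and put $\ph=\log\|Df|_{E^c}\|$. Let $[\alpha_-,\alpha_+]$ be the range of $\int\ph\,d\mu$ over invariant measures. This integral is negative on $\MMM_u$ and positive on $\MMM_{u+1}$, and the other sets $\MMM_k$ are empty. By Lemma~\ref{lem:generic}, only $\alpha_-$, $0$ and $\alpha_+$ can be exceptional. So for non-zero $\alpha\in(\alpha_-,\alpha_+)$, the set of points with centre exponent $\alpha$ has entropy
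\[
\inf_{q}\big(P_u(q\ph)-q\alpha\big)\ \text{ if }\alpha<0,\qquad \inf_q\big(P_{u+1}(q\ph)-q\alpha\big)\ \text{ if }\alpha>0.
\]
This is the two-branch description of~\cite{DGZ24}, with no hypothesis on blenders or on the strong foliations.

\subsection{Failure of the classical formula}\label{sec:example}
Let $d=3$, let $j$ be a large integer, and put $\lambda=2\log j$. The usual affine construction gives $f_0\in\Diff$ with two disjoint horseshoes $\Lambda_1,\Lambda_2$, each conjugate to the full shift on $\lfloor j/2\rfloor^2$ symbols. In Euclidean charts the derivative is $\mathrm{diag}(j^2,j^{-1},j^{-1})$ on $\Lambda_1$, and the inverse of this matrix on $\Lambda_2$. Both horseshoes have entropy greater than $0.9\lambda$.

Let $f\in\RRR$ be close to $f_0$, and keep the notation $\Lambda_i$ for the continuations. Take $\ph\in C(M)$ equal to $1$ on $\Lambda_1$ and to $-1$ on $\Lambda_2$. There is $\xi\in C(M)$, vanishing on $\Lambda_1\cup\Lambda_2$, such that
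\[
\log\|Df\|+\xi\leq(0.8+\ph/4)\lambda,\qquad\log\|Df^{-1}\|+\xi\leq(0.8-\ph/4)\lambda,
\]
since both inequalities hold on $\Lambda_1\cup\Lambda_2$ with $\xi=0$. By Ruelle's inequality, $h_\mu\leq\int\log\|Df\|\,d\mu$ on $\MMM_1$ and $h_\mu\leq\int\log\|Df^{-1}\|\,d\mu$ on $\MMM_2$. Thus $P_1(\xi-\lambda\ph/4)$ and $P_2(\xi+\lambda\ph/4)$ are at most $0.8\lambda$. Theorem~\ref{thm:B} gives $P_{K(0)}(\xi)\leq0.8\lambda$.

On the other hand, the average of the measures of maximal entropy on $\Lambda_1$ and $\Lambda_2$ integrates both $\ph$ and $\xi$ to zero. So at the interior value $\alpha=0$, the right-hand sides of the first two lines of~\eqref{eqn:Cl} exceed $0.9\lambda$.

\section{Proofs}\label{sec:pfs}

\subsection{Preliminaries}
Choose a Riemannian metric that induces the given volume, so that $|\det Dg|=1$ for $g\in\Diff$. The letters $c,C$ denote positive constants that do not depend on $n$ or on the orbit segment considered. We use the following known facts.

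\begin{description}
\item[(F1)] For every $\eps>0$ there is $\eps_0\in(0,\frac12)$ with the following property. Let $B(z,R)$ be a small ball. Given $y,y'$ within $\eps_0R$ of $z$, there is a smooth volume-preserving $h$ supported in $B(z,R)$ with $h(y)=y'$, $d_{C^1}(h,\mathrm{id})\leq\eps$ and $\|h\|_{C^2}\leq C/R$. Given $B\in SL(T_zM)$ with $\|B-I\|\leq\eps_0$, there is such an $h$ with $h(z)=z$ and $Dh(z)=B$ instead. (These maps are obtained by rescaling in volume-preserving charts.)

\item[(F2)] For $g\in\DDD$ and $N\geq1$ there are an open set $V$, disjoint from $gV,\dots,g^NV$, and a compact set $D\subset V$ whose interior meets every orbit except the periodic orbits of period at most $N$. The components of $V$ can be taken arbitrarily small. This is the topological tower of~\cite[Th\'eor\`eme 3.1]{BC04}; see also~\cite[Theorem 3.7]{BCW09}.

\item[(F3)] For generic $f\in\Diff$, all periodic orbits are hyperbolic~\cite{Ro70}, and every ergodic measure is a limit of periodic measures~\cite[Theorem 4.5]{AB12}. Any two periodic orbits of the same index are homoclinically related. Any two periodic orbits can be joined in a heteroclinic cycle by an arbitrarily small volume-preserving perturbation. For the last two statements see~\cite{BC04} and~\cite[\S4]{AC12}.
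\end{description}

\begin{lemma}\label{lem:matrix}
For every $\eps_0>0$ there is $C$ with the following property. If $X,Y$ are real $d\times d$ matrices with $X^{\mathsf T}X+Y^{\mathsf T}Y=I$ and $|\det X|=|\det Y|$, then there is $B\in SL_d(\RR)$ with $\|B-I\|\leq\eps_0$ such that $\|(zX-BY)^{-1}\|\leq C$ for all complex $z$ with $|z|=1$.
\end{lemma}
\begin{proof}
By compactness it suffices to find, for each pair, some $B$ near $I$ for which $\det(zX-BY)$ has no zero on the unit circle.

If $X$ and $Y$ are invertible, we must make $BYX^{-1}$ hyperbolic. First make its eigenvalues simple. Since $d\geq3$, the space then splits into at least two invariant lines or planes. Multiply these by factors that are close to $1$, different from $1$, and of total determinant $1$.

Otherwise both matrices are singular. As $Y$ is injective on $\ker X$, there is a small rotation $B_0$ such that $B_0Y(\ker X)$ is a complement of $\im X$. Then the polynomial $p(z)=\det(zX-B_0Y)$ is not identically zero. Since $B_0Y$ is not onto, for small $t$ there is $B_1\in SL_d(\RR)$ near $I$ with $B_1B_0Y=e^tB_0Y$. The polynomial $\det(zX-B_1B_0Y)=e^{td}p(e^{-t}z)$ has no zero on the unit circle when $t\neq0$ is small.
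\end{proof}

\begin{lemma}\label{lem:generic}
For generic $f\in\Diff$:
\begin{enumerate}
\item finitely many horseshoes of the same index always lie in a common horseshoe, so each $\MMM_k$ is convex;
\item hyperbolic periodic measures are dense among all invariant measures.
\end{enumerate}
\end{lemma}
\begin{proof}
By \textbf{(F3)}, two horseshoes of the same index are joined in both directions by transverse heteroclinic orbits. The union of the two horseshoes and two such orbits is a chain transitive, zero-dimensional hyperbolic set. It therefore lies in a horseshoe~\cite{An10}.

The second statement is the conservative analogue of~\cite[Theorem 3.5]{ABC11}, and we include the argument. The closure of the set of hyperbolic periodic measures depends lower semi-continuously on the map, so we may assume that $f$ is a point of continuity. By \textbf{(F3)} it suffices to approximate convex combinations of two periodic measures. Perturb $f$ to obtain a cycle between the two orbits $O,O'$, with heteroclinic points $y\in W^u(O)\cap W^s(O')$ and $y'\in W^u(O')\cap W^s(O)$. By the inclination lemma, there are orbit segments from near $y'$ to near $y$ that make any large prescribed number of turns near $O$, and likewise for $O'$. Two applications of \textbf{(F1)}, at $y$ and $y'$, join two such segments into a periodic orbit. A further perturbation makes this orbit hyperbolic, as in Lemma~\ref{lem:matrix}. Continuity at $f$ finishes the proof.
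\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}

\subsubsection{A linear lemma}
We need a form of Pugh's algebraic lemma~\cite{PR83}, which we prove for completeness.

\begin{lemma}\label{lem:pugh}
Let $T_k$, $k\geq0$, be isomorphisms from a vector space $E$ of dimension $d$ to Euclidean spaces, and let $\eta>0$. There are a norm $\|\cdot\|$ on $E$, an integer $N\geq1$, and linear maps $R_0,\dots,R_{N-1}$ of $E$ with sum $I$, such that all partial sums $\sum_{j<k}R_j$ have norm at most $2$ and
\[
|T_kR_kv|\leq\eta\sigma_k\|v\|,\qquad\text{where }\sigma_k=\min_{\|w\|=1}|T_kw|.
\]
\end{lemma}
\begin{proof}
Consider the quadratic forms $\lambda\mapsto|\lambda\circ T_k^{-1}|^2$ on $E^*$. Normalise them, pass to a non-zero limit along a subsequence, and repeat on the kernel of the limit. This gives a basis $(\lambda_i)$ of $E^*$, divided into groups $j=1,\dots,j_0$, and numbers $s_j(k)>0$. Along the subsequence, $s_{j+1}(k)/s_j(k)\to0$, and the covectors $u_i=\lambda_i\circ T_k^{-1}/s_{j(i)}(k)$ are asymptotically orthonormal within each group. Here $j(i)$ is the group of $i$.

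Fix an integer $q\geq6/\eta$. We choose weights $w_j>0$ and assign $q$ large times in the subsequence to each index $i$, all times being distinct. We require that at each time $k$ assigned to an index of group $j$,
\[
w_js_j(k)\geq16d\,w_{j'}s_{j'}(k)\qquad\text{for all }j'\neq j.
\]
To achieve this, treat the groups in decreasing order. First take $w_j$ so small that the inequalities hold at the times already chosen, and then take the times for group $j$ sufficiently late.

Put $\|v\|=\max_iw_{j(i)}|\lambda_i(v)|$, and use the numbers $w_{j(i)}\lambda_i(v)$ as coordinates. Let $k$ be assigned to $i$, and let $j=j(i)$. Then $\sigma_k\geq1/(2w_js_j(k))$. Choose a vector $e$ with $|e|\leq2$ on which $u_i$ equals $1$ and the other covectors of group $j$ vanish. Let $v_k=T_k^{-1}e/(w_js_j(k))$. The $i$th coordinate of $v_k$ is $1$, the others are at most $1/(4d)$ in modulus, and $|T_kv_k|\leq4\sigma_k$.

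Define $R_k'v=q^{-1}w_j\lambda_i(v)v_k$, and put $R_k'=0$ at unassigned times. Every partial sum of the $R_k'$ has norm at most $5/4$, and the full sum $\Sigma$ satisfies $\|\Sigma-I\|\leq1/4$. Take $R_k=R_k'\Sigma^{-1}$.
\end{proof}

\subsubsection{Choice of $D$}
Take $\eps_0$ from \textbf{(F1)}, let $q_0=200^d$, and choose $\eta$ with
\begin{equation}\label{eqn:eta}
(3/\eps_0)^{q_0}\cdot12\eta/\eps_0\leq1/4.
\end{equation}
For each $p\in M$ apply Lemma~\ref{lem:pugh} to $T_k=Dg^k(p)$, obtaining an integer $N_p$. Identify a neighbourhood of $p$ with a subset of $T_pM$ by the exponential map. Take it so small that on it
\begin{equation}\label{eqn:linear}
\tfrac12|T_k(y-y')|\leq d(g^ky,g^ky')\leq2|T_k(y-y')|\qquad(0\leq k<N_p).
\end{equation}
Cover $M$ by finitely many of these charts, and let $N$ be the largest $N_p$ that occurs. Take $V$ and $D$ from \textbf{(F2)}, with each component of $V$ inside a chart. After shrinking $V$ around $D$, it is a finite disjoint union of open sets $V_i$, each of which is a finite union of balls inside one chart. Each $V_i$ inherits from its chart an integer $N_i\leq N$, a norm $\|\cdot\|$, and data $T_k,R_k,\sigma_k$.

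Let $U$ be a union of small open balls around the finitely many periodic points of period at most $N$, with $\vol U\leq0.1$. By hyperbolicity, if $y_t\in U$ for $|t|\leq T$, then $y$ is within $Ce^{-cT}$ of one of these periodic points. By compactness there is $T_0$ such that every $y\notin U$ has an iterate $y_i\in D$ with $|i|\leq T_0$.

It follows that a segment which avoids $D$ follows one of these periodic orbits as closely as we wish, except during boundedly many initial and final steps. This proves part (1).

\subsubsection{A short pseudo-orbit}
Fix a closable segment. Since $x_0,x_\ell\in V$, we have $\ell>N$. Let $\Pi=\{x_N,\dots,x_{\ell-1}\}$. For $y\in V_i$, let $100\varrho(y)$ be the distance from $y$ to the complement of $V_i\setminus\Pi$, measured in the norm $\|\cdot\|$. Then $\varrho$ is $\frac1{100}$-Lipschitz on $V_i$, and $\varrho(y)\geq c\dist(y,\Pi\cup\partial V)$.

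Put $a'=ad+3$, and let $\Omega$ be the open $n^{-a'}$-neighbourhood of $\Pi\cup\partial V$. Then $\vol\Omega\leq Cn^{-ad-3}$. A pair $(y,y')$ of points outside $\Omega$ is \emph{admissible} if $y=y'$, or if both points lie in the same $V_i$ and $\|y-y'\|\leq\min(\varrho(y),\varrho(y'))$. A \emph{chain} is a finite sequence of pairs $(y^t,\hat y^t)$ with $y^{t+1}=g(\hat y^t)$. It \emph{starts} at its first point $y^0$ and \emph{ends} at its last point $\hat y^t$.

\begin{lemma}\label{lem:chain}
For large $n$ there is a chain of at most $3n^{0.65}$ admissible pairs that starts at $x_\ell$ and ends at $x_0$.
\end{lemma}
\begin{proof}
We first record an isoperimetric inequality on the smooth connected domain $M_0=M\setminus U$. Let $A\subset M_0$ have volume at most $0.6$, let $0<s\leq1$, and put $A^s=\{z\in M_0\setminus A\mid\dist(z,A)<s\}$. Then
\begin{equation}\label{eqn:iso}
\vol A^s\geq c\,s\,(\vol A)^{1-1/d}.
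\end{equation}
This is clear if $\vol A^s\geq0.1$. Otherwise the function $F=\max(0,1-\dist(\cdot,A)/s)$ equals $1$ on $A$ and vanishes on a subset of $M_0$ of volume at least $0.2$. Then~\eqref{eqn:iso} follows from the Sobolev--Poincar\'e inequality $\|F-\bar F\|_{d/(d-1)}\leq C\|\nabla F\|_1$ on $M_0$.

Let $A_0=\{x_\ell\}$ and $A_{t+1}=\{g(y')\mid (y,y')\text{ is admissible for some }y\in A_t\}$. These sets are $\sigma$-compact. Write $v_t=\vol A_t$. Since the segment is closable, $v_1\geq cn^{-ad}$.

Choose $T=O(\log n)$ so that the points whose first $T$ iterates all lie in $U$ have total volume at most $n^{-ad-2}$. We claim that
\begin{equation}\label{eqn:growth}
n^{-ad-1}\leq v_t\leq0.6\quad\Longrightarrow\quad v_{t'}\geq(1+n^{-0.6})v_t\ \text{ for some }t'\in(t,t+T+2T_0].
\end{equation}

Let $A^*$ be the set of $y\in A_t$ with $y_0,\dots,y_{T+2T_0}\notin\Omega$. Its volume is at least $(1-1/n)v_t$. By the choice of $T$, there is $j\in[T_0,T_0+T)$ for which $A=g^j(A^*)\setminus U$ has volume $u\geq v_t/(2T)$. Put $s=n^{-0.55}u^{1/d}$. By~\eqref{eqn:iso},
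\[
\vol A^s\geq cn^{-0.55}u.
\]
Let $C_1$ be a large constant. Discard from $A^s$ each point $z$ for which some $z_i$ with $|i|\leq T_0$ lies in $\Omega$ or within $C_1s$ of $\Pi$. Since $\#\Pi\leq n$ and $d\geq3$, the discarded volume is at most
\[
Cns^d+Cn^{-ad-3}\leq Cn^{-0.65}u.
\]

For each remaining $z$, choose $y\in A$ within $s$ of $z$, and then $|i|\leq T_0$ with $y_i\in D$. The points $y_i,z_i$ are within $Cs$ of each other, with $C$ independent of $C_1$. They are far from $\partial V$, and at least $(C_1-C)s$ from $\Pi$. So $(y_i,z_i)$ is admissible if $C_1$ is large. Using this pair at time $t+j+i$, and trivial pairs at the other times, we find $z_{T_0+1}\in A_{t'}$, where $t'=t+j+T_0+1$.

The set $A_{t'}$ also contains $g^{j+T_0+1}(A^*)$, and $A^s$ is disjoint from $g^j(A^*)$. As $g$ preserves volume,
\[
v_{t'}\geq(1-1/n)v_t+cn^{-0.55}v_t/T.
\]
This proves~\eqref{eqn:growth}. Iterating it $O(n^{0.6}\log n)$ times gives $t\leq n^{0.65}$ with $v_t>0.6$.

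Admissibility is symmetric, so the same argument applies to $g^{-1}$, starting from $x_0$. It gives a second set of volume greater than $0.6$, from which $x_0$ can be reached in at most $n^{0.65}$ steps. The two sets meet outside $\Omega$. Join the two chains there by a trivial pair.
\end{proof}

\subsubsection{From the pseudo-orbit to an orbit}
A \emph{shortcut} replaces the pairs of a chain with indices $s,\dots,t$ by the single pair $(y^s,\hat y^t)$. It does not change the start or the end. We modify the chain of Lemma~\ref{lem:chain} in four steps.

\smallskip
\emph{Step 1: one pair per tile.} In each $V_i\setminus\Pi$ take a maximal set of \emph{centres} satisfying $\|z-z'\|\geq\min(\varrho(z),\varrho(z'))$ for $z\neq z'$. Each admissible pair in $V_i$ lies within $3\varrho(z)$ of a centre $z$ with $\varrho(z)\geq cn^{-a'}$. Assign such a centre to each pair of the chain that lies in $V$. Take shortcuts between pairs with the same centre until all assigned centres are distinct. Then append the trivial pairs at $x_1,\dots,x_{N-1}$.

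\smallskip
\emph{Step 2: spreading the jumps.} A pair $(y,y')$ in $V_i$, with centre $z$, is followed by $N-1$ trivial pairs. Put $w_k=y+\sum_{j<k}R_j(y'-y)$, and replace the first $N_i$ of these $N$ pairs by
\[
(g^kw_k,\ g^kw_{k+1}),\qquad0\leq k<N_i.
\]
The result is still a chain. We say that the $k$th new pair has \emph{level} $(i,k)$, \emph{base point} $p=g^kw_k$ and \emph{scale} $\lambda=\sigma_k\varrho(z)$. The sets $g^kV_i$ with $k<N_i$ are pairwise disjoint. Since the chain starts in $V$, each pair that meets one of these sets has the corresponding level. All other pairs are trivial.

We have $\|w_k-z\|\leq15\varrho(z)$. By Lemma~\ref{lem:pugh} and~\eqref{eqn:linear}, the two points of the pair are within $12\eta\lambda$ of each other, and
\begin{equation}\label{eqn:inside}
B(p,\lambda/2)\subset g^k\{w\mid\|w-z\|\leq16\varrho(z)\}\subset g^k(V_i\setminus\Pi).
\end{equation}
This ball is disjoint from $\Pi$. Indeed, suppose $x_t\in\Pi\cap g^kV_i$. Then $x_{t-k}\in V_i$ and $t-k\geq1$. As $x_0\in V$, this forces $t-k>N$, so $x_{t-k}\in\Pi$.

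The ball $B(p,\lambda/2)$ contains the base points of at most $q_0$ pairs. For if $z'$ is the centre of such a pair, then~\eqref{eqn:inside} gives $\|z-z'\|\leq16\varrho(z)+15\varrho(z')$. By the Lipschitz property, $\varrho(z')/\varrho(z)\in[\frac12,2]$. So these centres are distinct, $\varrho(z)/2$-separated, and within $46\varrho(z)$ of $z$.

\smallskip
\emph{Step 3: disjoint balls.} Work on one level at a time. Give each pair the closed ball about its base point of radius $12\eta\lambda/\eps_0$. Whenever two balls with radii $R\geq R'$ meet, delete the second, transfer its pairs to the first, and multiply the radius of the first by $3/\eps_0$. At every stage, the pairs belonging to a ball of radius $R$ lie within $\eps_0R$ of its centre.

A ball that has been enlarged $j$ times has at least $j+1$ pairs. If $j\leq q_0$, its radius is at most $\lambda/4$ by~\eqref{eqn:eta}, where $\lambda$ is the scale of its original pair. The bound of Step 2 then shows that $j$ never reaches $q_0$. We end with disjoint balls. Each lies in its set $g^kV_i$, has radius at least $cn^{-a'}$, and is at distance at least $cn^{-a'}$ from $\Pi$.

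\smallskip
\emph{Step 4: one pair per ball.} Take shortcuts between pairs belonging to the same ball until each ball has at most one pair. Let $m$ be the number of pairs that remain, so that $m\leq n^{2/3}$. Let $S$ be the union of the balls still in use. In each of them, use \textbf{(F1)} to send the first point of its pair to the second, and let $h$ be the resulting map.

No other point of the chain lies in that ball. So the first points of the pairs form an orbit of $g\circ h$, and $(g\circ h)^m(x_\ell)=x_N$. The point $x_\ell$ lies in the inner half of its ball, and the later points lie outside that ball. Thus (a), (b) and (c) hold with $b=a'+1$. \qed

\subsection{Horseshoes from orbit segments}\label{sec:horse}

Fix $\Xi\in C(M)^r$, $\xi\in C(M)$, $\beta>0$, $p\in\RR$ and $\kappa\geq2$. Let $\WWW\subset\Diff$ be the interior of the set of maps $g$ satisfying $\|Dg^{\pm1}\|<\kappa$ and
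\begin{description}
\item[(W1)] $\HHH_g(\Xi,\xi,\beta)\leq p$;
\item[(W2)] $\int\xi\,d\mu<p$ for every $g$-invariant $\mu$ with $|\int\Xi\,d\mu|\leq\beta/2$.
\end{description}
In this subsection and the next we fix $g\in\DDD\cap\WWW$ and $\theta\in(0,1)$. Choose $\eps$ so that $g\circ h\circ h'\in\WWW$ whenever $h,h'$ preserve volume and are $\eps$-close to the identity. Take $N,D$ from Theorem~\ref{thm:C}, and define closable segments using the exponent
\[
a=2+3\theta^{-1}\log\kappa.
\]
Constants implied by $O(\theta n)$ and $O(\theta)$ depend only on $d,\kappa,\|\xi\|$ and $p$.

An interval $I\subset\ZZ$ is \emph{balanced} for $x$ if $|\sum_{t\in I}\Xi(x_t)|\leq\beta|I|/2$. A segment $x_0,\dots,x_\ell$ with $\ell\leq n$ is \emph{regular} at scale $n$ if there are a traceless diagonal matrix $\chi$ with $\|\chi\|\leq\sqrt d\log\kappa$, and linear maps $C_t\colon\RR^d\to T_{x_t}M$, such that
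\[
|\det C_t|=1,\qquad\|C_t^{\pm1}\|\leq e^{\theta n},\qquad Dg(x_t)\,C_t=C_{t+1}e^{\chi}.
\]
The entries of $\chi$ are allowed to vanish. Subsegments of a regular segment are regular at the same scale.

\begin{proposition}\label{prop:horse}
Let $\delta>0$, let $n$ be large, and let $\theta n\leq\ell\leq n$. Let $E$ be a set that is $\delta$-separated for $d_\ell$. Suppose that for each $x\in E$ the segment $x_0,\dots,x_\ell$ is closable and regular at scale $n$, and that $[0,\ell)$ is balanced for $x$. Then
\[
\sum_{x\in E}e^{S_\ell\xi(x)}\leq e^{p\ell+O(\theta n)}.
\]
\end{proposition}
\begin{proof}
\emph{A common transition.} Theorem~\ref{thm:C} associates $m$, $S$ and $h$ to each $x\in E$. Divide $E$ into classes so that within each class:
\begin{itemize}
\item the integers $m$ agree, and the sets $S$ are within Hausdorff distance $n^{-b}/2$ of each other;
\item the data $\chi$, $(x_N,C_N)$ and $(x_\ell,C_\ell)$ agree up to $e^{-40\theta n}$ in fixed local coordinates.
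\end{itemize}
Each ball needs to be specified only with polynomial precision. So the first requirement costs a factor $n^{Cn^{2/3}}=e^{o(n)}$. The second costs $e^{O(\theta n)}$. It therefore suffices to bound the sum over one class $E'$.

Fix $x^*\in E'$ and mark its data with a star. Let $S$, $h$ and $z_0,\dots,z_m$ be those of $x^*$. For every $x\in E'$, the points $x_N,\dots,x_{\ell-1}$ are at distance at least $n^{-b}/2$ from $S$. Thus the single perturbation $h$ leaves all these segments intact.

\smallskip
\emph{Removing neutral directions.} Let $T=D(g\circ h)^m(z_0)$, so that $\|T^{\pm1}\|\leq\kappa^m=e^{o(n)}$. Define diagonal matrices
\[
\Delta_0=\min(I,e^{-(\ell-N)\chi^*}),\qquad\Delta_1=\min(I,e^{(\ell-N)\chi^*}),
\]
with the minima taken entrywise. Put $X=T^{-1}C_N^*\Delta_0$ and $Y=C^*_\ell\Delta_1$. Since $\chi^*$ is traceless, $|\det X|=|\det Y|$. In each coordinate one of $\Delta_0,\Delta_1$ has entry $1$, so $G=(X^{\mathsf T}X+Y^{\mathsf T}Y)^{1/2}$ satisfies $\|G^{-1}\|\leq e^{\theta n+o(n)}$.

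Apply Lemma~\ref{lem:matrix} to $(XG^{-1},YG^{-1})$ to obtain $B$. By \textbf{(F1)} there is $h'$, supported in $B(z_0,n^{-b}/4)$, that fixes $z_0$ with derivative $B$. Put $g'=g\circ h\circ h'\in\WWW$. The $C^2$ norm of $g'$ is polynomial in $n$. The points $z_0,\dots,z_m$ form a $g'$-orbit, and $Dg'^{\,m}(z_0)=TB$.

Let $(A_t)_{t\in\ZZ}$ be the sequence of matrices of period $\tau=\ell-N+m$ in which each period consists of $\ell-N$ copies of $e^{\chi^*}$, then $m-1$ copies of $I$, and then
\[
A_*=(C_N^*)^{-1}TBC_\ell^*.
\]
We claim that the operator $(\Gamma v)_t=v_{t+1}-A_tv_t$ is invertible on $\ell^\infty(\ZZ,\RR^d)$, and that
\begin{equation}\label{eqn:Gamma}
\|\Gamma^{-1}\|\leq e^{5\theta n}.
\end{equation}

Let $\|w\|_\infty\leq1$. Within each period, solve all the equations $(\Gamma v)_t=w_t$ except the last, going forwards in the contracting coordinates and backwards in the others. This gives a particular solution of size $O(n)$. The general solution in the $j$th period is obtained by adding a homogeneous solution. That solution has first value $\Delta_0y_j$, last value $\Delta_1y_j$, and size at most $|y_j|$, for some $y_j\in\RR^d$.

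The remaining equations prescribe $\Delta_0y_{j+1}-A_*\Delta_1y_j$. After multiplication by $T^{-1}C_N^*$ they become
\[
Xy_{j+1}-BYy_j=e_j,\qquad|e_j|\leq e^{3\theta n+o(n)}.
\]
By Lemma~\ref{lem:matrix}, the function $(zXG^{-1}-BYG^{-1})^{-1}$ and its derivative are bounded on the unit circle by a constant. So its Fourier coefficients have bounded $\ell^1$ norm. Hence there is a unique bounded solution $(y_j)$, and it has size at most $e^{4\theta n+o(n)}$. This proves~\eqref{eqn:Gamma}.

\smallskip
\emph{Shadowing.} Given a bi-infinite sequence of elements $x\in E'$, concatenate the strings
\[
x_N,\dots,x_{\ell-1},z_0,\dots,z_{m-1}.
\]
At $x_t$ use the chart $\exp_{x_t}\circ\, C_t$, with the maps $C_t$ belonging to $x$. At $z_j$ use the chart $\exp_{z_j}\circ\, Dg'^{\,j}(z_0)C^*_\ell$. The linear parts of these charts and their inverses have norm at most $e^{2\theta n}$. In these charts $g'$ is a sequence of maps $F_t$, and on the ball of radius $e^{-20\theta n}$ we have
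\[
|F_t(0)|\leq e^{-35\theta n},\qquad\|DF_t(0)-A_t\|\leq e^{-35\theta n},\qquad\|D^2F_t\|\leq e^{7\theta n}.
\]
So $\|DF_t-A_t\|\leq e^{-12\theta n}$ on this ball. By~\eqref{eqn:Gamma}, the map $v\mapsto\Gamma^{-1}\big((F_t(v_t)-A_tv_t)_t\big)$ is a contraction of the ball of radius $e^{-20\theta n}$ in $\ell^\infty$ into itself. Its fixed point is a $g'$-orbit that stays within $e^{-18\theta n}$ of the concatenation. By uniqueness, this orbit depends continuously on the sequence.

The orbit also determines the concatenation. Its visits to $B(z_0,n^{-b}/4)$ identify the positions of the strings. Two elements of $E'$ are $\delta$-separated at some time in $[0,\ell)$, and this time exceeds $N$ because their $N$th iterates are exponentially close. So the shadowing orbits form a compact set $\Lambda$ on which $g'$ is conjugate to a tower of height $\tau$ over the full shift on $E'$.

Along each of these orbits, the linearised difference operator is within $e^{-12\theta n}$ of $\Gamma$ and is therefore injective. So $Dg'$ has no non-zero bounded orbit over $\Lambda$. Over a chain recurrent base this implies uniform hyperbolicity~\cite{Se75}. Thus $\Lambda$ is a horseshoe.

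\smallskip
\emph{Conclusion.} Let $\mu$ be the invariant measure on $\Lambda$ induced by the Bernoulli measure with weights proportional to $e^{S_\ell\xi(x)}$, $x\in E'$. Since $\tau=\ell+o(n)$ and $\ell\geq\theta n$, uniform continuity gives
\[
\Big|\int\Xi\,d\mu\Big|\leq\frac\beta2+o(1),\qquad\ell\Big(h_\mu(g')+\int\xi\,d\mu\Big)=\log\sum_{x\in E'}e^{S_\ell\xi(x)}+o(n).
\]
Now apply \textbf{(W1)} to $g'$.
\end{proof}

\subsection{The covering estimate}

We now remove the assumptions that the segments are closable and regular. For $Y\subset M$ put
\[
\ZZZ_n(Y,\delta)=\inf\sum_i\sup_{x\in Y_i}e^{S_n\xi(x)},
\]
where the infimum is over finite covers of $Y$ by sets $Y_i$ of $d_n$-diameter at most $\delta$. This quantity is subadditive in $Y$ and submultiplicative under concatenation of time intervals. We always have the trivial bound
\begin{equation}\label{eqn:trivial}
\ZZZ_n(Y,\delta)\leq C(\delta)\kappa^{dn}e^{n\|\xi\|}.
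\end{equation}
Moreover, $\ZZZ_n(Y,\delta)\leq2\sum_{x\in E}e^{S_n\xi(x)}$ for some $\delta/2$-separated set $E\subset Y$. To find $E$, repeatedly choose a remaining point at which $S_n\xi$ is within $\log2$ of its supremum, and remove the closed $\delta/2$-ball about it.

\begin{lemma}\label{lem:window}
Let $Y_n$ be the set of $x$ such that $x_0,\dots,x_n$ is regular at scale $n$ and every interval $I\subset[0,n)$ with $|I|\geq\theta n$ is balanced. Then for each $\delta>0$ and all large $n$ we have $\ZZZ_n(Y_n,\delta)\leq e^{n(p+O(\theta))}$.
\end{lemma}
\begin{proof}
The idea is that every segment has a closable subsegment that carries almost all of its information.

Given $x$, let $v$ be the last time $t<n$ such that $x_t\in D$ and $d(x_t,x_s)\geq n^{-a}$ for all $0\leq s<t$. Let $u$ be the first time $t\in[0,v]$ such that $x_t\in D$ and $d(x_t,x_s)\geq n^{-a}$ for all $t<s\leq v$. If there is no such $v$, put $u=v=0$. When $u<v$, the segment $x_u,\dots,x_v$ is closable.

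Let $k=\lfloor(a-2)\log n/\log\kappa\rfloor$, so that $\kappa^kn^{-a}\leq n^{-2}$. We encode the times after $v$ as follows, starting at $t=v+1$.
\begin{itemize}
\item If $x_t\in D$, then $d(x_t,x_s)<n^{-a}$ for some $s<t$. Record $s$ and advance $k$ steps.
\item If $x_t\notin D$, advance to the next visit to $D$, or to $n$ if there is none. Record the time reached, and which of the $C_{\delta/2}$ sets of Theorem~\ref{thm:C}(1) contains the intervening segment.
\end{itemize}
Encode the times before $u$ in the same way, moving backwards and using references $s\in(t,v]$. There are at most $2n/k+6$ instructions, each with at most $2nC_{\delta/2}$ possible values. By the choice of $a$, there are at most $e^{\theta n}$ codes.

Suppose that two points have the same $u$, $v$ and code, and that their orbits are $\delta/2$-close on $[u,v]$. At a time covered by an instruction of the second kind, they are again $\delta/2$-close. At a time covered by an instruction of the first kind, their distance exceeds that at the corresponding reference time by at most $2n^{-2}$. Argue by induction, first backwards from $u$ and then forwards from $v$. The distance is at most $\delta/2+2/n\leq\delta$ throughout $[0,n)$.

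Now fix $u$ and $v$, let $\ell=v-u$, and let $Y'$ be the set of points $x_u$ for the corresponding $x\in Y_n$. We have
\[
\ZZZ_\ell(Y',\delta/2)\leq e^{p\ell+O(\theta n)},
\]
by Proposition~\ref{prop:horse} if $\ell\geq\theta n$, and by~\eqref{eqn:trivial} otherwise.

If $I$ is one of the intervals $[0,u)$ and $[v,n)$, then $\sum_{t\in I}\xi(x_t)\leq p|I|+O(\theta n)$. This is trivial when $|I|<\theta n$. When $|I|\geq\theta n$ the interval is balanced, and the bound follows from \textbf{(W2)} by passing to limits of empirical measures.

Refine the cover of $Y'$ according to the code and to the position of $x_v$ up to $\delta/2$. Summing over $u$ and $v$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:regular}
There are integers $R,J$, depending only on $\theta,\kappa,d$, with the following property. Let $L$ be a multiple of $R^J$ and let $x\in M$. Then for some $j<J$, if $[0,L)$ is cut into $R^j$ intervals of length $n=LR^{-j}$, the intervals whose orbit segments are not regular at scale $n$ have total length at most $\theta L$.
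\end{lemma}
\begin{proof}
Consider the space of positive definite quadratic forms of determinant $1$ on $T_xM$. Define the distance between two forms to be half the Euclidean norm of the vector of logarithms of their relative eigenvalues. This is a non-positively curved symmetric space. Let $q_t(v)=|Dg^t(x)v|^2$. Then $d(q_t,q_{t+1})\leq\kappa_0:=\sqrt d\log\kappa$.

For $I=[s,t)$ put $\mathcal E(I)=d(q_s,q_t)^2/|I|$. By the triangle and Cauchy--Schwarz inequalities, subdividing an interval does not decrease the total value of $\mathcal E$. This total is at most $\kappa_0^2L$ for every partition of $[0,L)$. So for some $j<J$, passing from $R^j$ to $R^{j+1}$ equal intervals increases the total by at most $\kappa_0^2L/J$. Call an interval of level $j$ \emph{good} if its own increase is at most $n/R^2$. Choose
\[
R\geq(1+2\kappa_0)/\theta,\qquad J\geq R^2\kappa_0^2/\theta.
\]
Then the intervals that are not good have total length at most $\theta L$.

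Let $I=[s,s+n)$ be good, and let $(\gamma_t)_{s\leq t\leq s+n}$ be the geodesic from $q_s$ to $q_{s+n}$. If $t=s+\lambda n$ is one of the points of subdivision, the CAT(0) inequality gives
\[
d(q_t,\gamma_t)^2\leq\lambda(1-\lambda)n\big(\mathcal E([s,t))+\mathcal E([t,s+n))-\mathcal E(I)\big)\leq n^2/R^2.
\]
Hence $d(q_t,\gamma_t)\leq(1+2\kappa_0)n/R\leq\theta n$ for every $t\in[s,s+n]$.

The geodesic has the form $\gamma_t(v)=|e^{(t-s)\chi}C^{-1}v|^2$, where $C\colon\RR^d\to T_xM$ has $|\det C|=1$, and $\chi$ is diagonal and traceless with $\|\chi\|\leq\kappa_0$. The maps $C_t=Dg^t(x)\,Ce^{-(t-s)\chi}$ satisfy $\|C_t^{\pm1}\|\leq e^{d(q_t,\gamma_t)}$. So the segment is regular.
\end{proof}

Put $c_\theta=\theta R^{-J}$, which does not depend on $g$. Let $Z(g,L)$ be the compact set of points for which every interval $I\subset[0,L)$ with $|I|\geq c_\theta L$ is balanced.

Split $Z(g,L)$ according to the level $j$ in Lemma~\ref{lem:regular} and the collection of regular intervals. The number of pieces does not depend on $L$. On each piece use Lemma~\ref{lem:window} for the regular intervals and~\eqref{eqn:trivial} for the others. We conclude that for every $\delta>0$ and every large multiple $L$ of $R^J$,
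\begin{equation}\label{eqn:cover}
\ZZZ_L(Z(g,L),\delta)<e^{L(p+C_0\theta)},
\end{equation}
where $C_0$ depends only on $d,\kappa,\|\xi\|$ and $p$.

\subsection{Proof of Proposition~\ref{prop:upper}}

The estimate~\eqref{eqn:cover} was proved for smooth maps. It concerns a finite time interval, so it passes to generic maps along a sequence of times. This is enough to bound the pressure.

Let $r$ range over the positive integers, and let $\Xi,\xi$ range over countable dense subsets of $C(M)^r$ and $C(M)$. Let $\beta,p,\kappa,\theta,\delta$ be rational and let $j\geq1$. Denote by $\mathcal O$ the set of $g\in\WWW$ for which there is $L\geq j$ such that $Z(g,L)$ is covered by finitely many open $d_L$-balls of radius $2\delta$, whose centres $y$ satisfy
\[
\sum_ye^{S_L\xi(y)}<e^{L(p+C_0\theta)}.
\]
The set $Z(g,L)$ varies upper semi-continuously with $g$, so $\mathcal O$ is open. By~\eqref{eqn:cover}, it contains $\DDD\cap\WWW$ and is therefore dense in $\WWW$.

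Horseshoes persist under perturbation, so $g\mapsto\HHH_g(\Xi,\xi,\beta)$ is lower semi-continuous. Define $\RRR$ to be the set of $f$ that satisfy Lemma~\ref{lem:generic} and that, for all parameters in our countable family, are continuity points of $g\mapsto\HHH_g(\Xi,\xi,\beta)$ and lie in $\mathcal O\cup(\Diff\setminus\overline\WWW)$. This set is residual.

Let $f\in\RRR$, and let $\Xi_0,\xi_0,\beta_0$ be arbitrary data as in the proposition. Fix $\zeta>0$ and a rational $\beta<\beta_0/2$. Choose $\Xi,\xi$ from the countable sets with $\|\Xi-\Xi_0\|\leq\beta/8$ and $\|\xi-\xi_0\|\leq\zeta$. Let $p$ be any rational number with
\[
p>\HHH_f(\Xi_0,\xi_0,\beta_0)+\zeta\geq\HHH_f(\Xi,\xi,\beta).
\]
Then \textbf{(W1)} holds near $f$ by continuity. By Lemma~\ref{lem:generic}(2), \textbf{(W2)} holds at $f$, and it is an open condition by weak* compactness. So $f\in\WWW$ for large $\kappa$, and $f$ belongs to all the corresponding sets $\mathcal O$.

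Fix $\theta$. The set $K=\{x\mid\frac1nS_n\Xi_0(x)\to0\}$ is contained in the union of the sets
\[
K_i=\{x\mid|S_n\Xi_0(x)|\leq c_\theta\beta n/8\text{ for all }n\geq i\}.
\]
If $x\in K_i$ and $I\subset[0,L)$ has length at least $c_\theta L$, then
\[
\Big|\sum_{t\in I}\Xi(f^tx)\Big|\leq\frac{c_\theta\beta L}4+2i\|\Xi_0\|+\frac{\beta|I|}8\leq\frac{\beta|I|}2
\]
for large $L$. So $K_i\subset Z(f,L)$ for all large $L$. The covers in the definition of $\mathcal O$ exist for arbitrarily large $L$, and they show that $P_{K_i}(\xi,2\delta)\leq p+C_0\theta$. By countable stability the same bound holds for $K$.

Letting $\delta\to0$ and then $\theta\to0$ gives $P_K(\xi_0)\leq p+\zeta$. As $p$ and $\zeta$ were arbitrary, the proposition follows. \qed

\subsection{Proof of Theorem~\ref{thm:B}}

Write $\Xi=\Xi_\alpha$. For any vectors $q_1,\dots,q_{d-1}\in\RR^r$ we have
\[
\HHH_f(\Xi,\xi,\beta)\leq\max_k\big(P_k(\langle q_k,\Xi\rangle+\xi)+\beta|q_k|\big).
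\]
Apply~\eqref{eqn:K} and Proposition~\ref{prop:upper}, let $\beta\to0$, and take the infimum over each $q_k$. This proves (1).

We always have $\TTT(\alpha,\xi)\leq P_{K(\alpha)}(\xi)$. So for (2) it remains to show that $\SSS_k(\alpha,\xi)\leq\TTT(\alpha,\xi)$ for each $k$. If $0\notin J_k(\alpha)$, then $\SSS_k(\alpha,\xi)=-\infty$, as one sees by separating $0$ from this compact convex set.

Otherwise $0$ lies in the relative interior of $J_k(\alpha)$. Let $E$ be the linear span of $J_k(\alpha)$. By Lemma~\ref{lem:generic}(1), the function
\[
H(y)=\sup\Big\{h_\mu(f)+\int\xi\,d\mu\;\Big|\;\mu\in\MMM_k,\ \int\Xi\,d\mu=y\Big\}
\]
is concave, and it is finite near $0$ in $E$. So there is $q$ with $H(y)+\langle q,y\rangle\leq H(0)$ for all $y$. This gives $\SSS_k(\alpha,\xi)\leq H(0)$.

Let $\mu\in\MMM_k$ satisfy $\int\Xi\,d\mu=0$. Choose finitely many measures in $\MMM_k$ whose integrals of $\Xi$ contain $0$ in the interior of their convex hull, relative to $E$. By Lemma~\ref{lem:generic}(1), one horseshoe $\Lambda$ of index $k$ carries these measures and $\mu$. An irreducible subshift of finite type satisfies the hypotheses of Theorem~\ref{thm:Cl}, since H\"older potentials have unique equilibrium states.

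Apply that theorem on $\Lambda$ to the projection of $\Xi$ to $E$. (If $E=\{0\}$, use the ergodic decomposition instead.) For each $\zeta>0$ we obtain an ergodic $\nu\in\MMM_k$ with $\int\Xi\,d\nu=0$ and
\[
h_\nu(f)+\int\xi\,d\nu\geq h_\mu(f)+\int\xi\,d\mu-\zeta.
\]
By~\eqref{eqn:K}, $\nu(K(\alpha))=1$. Thus $H(0)\leq\TTT(\alpha,\xi)$, which proves (2).

For (3) we adapt an argument from~\cite{Cl13}. Let $I_k=\{\alpha\mid0\in J_k(\alpha)\}$, a closed set. Suppose that $\alpha$ is exceptional because of the index $k$. Then there is $q\neq0$ with $\langle q,\cdot\rangle\geq0$ on $J_k(\alpha)$.

Let $\alpha'$ satisfy $q_i(\alpha_i'-\alpha_i)<0$ for each $i$ with $q_i\neq0$. We claim that $\alpha'\notin I_k$. Otherwise some $\mu$ in the closure of $\MMM_k$ has $\int\Xi_{\alpha'}\,d\mu=0$. By \textbf{(Q)} all the integrals $\int\psi_i\,d\mu$ are then positive, and
\[
0\leq\Big\langle q,\int\Xi_\alpha\,d\mu\Big\rangle=\sum_iq_i(\alpha_i'-\alpha_i)\int\psi_i\,d\mu<0,
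\]
which is absurd.

So $\alpha$ is a point of $I_k$ that is not a Lebesgue density point of $I_k$, and such points form a null set. When $r=1$, the claim says that $\alpha$ is the largest or the smallest element of $I_k$. This leaves at most two values for each $k$. \qed

\end{document}
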